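\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}

\title{Global strong solutions of a one-dimensional two-velocity two-phase flow system with algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional compressible two-fluid system with two velocities, a common pressure and constant viscosities. We prove that it has a unique global strong solution for arbitrarily large data in which both phases are present everywhere. The result covers barotropic fluids whose densities are asymptotically proportional at high pressure, with or without inertia. It also covers two heat-conducting ideal gases with arbitrary adiabatic exponents, when the conductivity grows at least linearly with the temperature. For two different barotropic fluids under gravity, we show that the mass gradients always blow up in infinite time, a behaviour conjectured by Evje and Wen.

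The proof rests on an entropy of degree $3/2$ in the effective velocities of the two phases. This is the only degree for which the volume fractions cancel in the contribution of the non-conservative pressure terms.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the large-data regularity problem for the two-fluid model in one space dimension. Two compressible viscous fluids fill a pipe. Each has its own velocity, and they share one pressure.

Systems of this kind are the basic averaged description of gas--liquid flows in wells, pipelines and reactor circuits \cite{IH}. Their solutions can leave the two-phase regime if one volume fraction reaches zero, so it matters whether this can happen in finite time. For a single viscous gas, the analogous question about vacuum was answered by Kanel' \cite{Kanel} and by Kazhikhov and Shelukhin \cite{KS}: strong solutions are global for data of any size.

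Their arguments do not carry over to two velocities. The phases have no common Lagrangian coordinate. The force on each phase is the product of its volume fraction with the pressure gradient, which is not a derivative, so there is no representation formula for the densities. Finally, the internal energy is affine along the isobars, and gives no control of the composition of the mixture.

\subsection{Main results}

Let $I=(0,1)$ and label the phases by $i=+,-$. We consider
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\dt R_i+\dx(R_iu_i)=0,\\
&\iota\big(\dt(R_iu_i)+\dx(R_iu_i^2)\big)+\alpha_i\dx P=\mu_i\dx^2u_i-gR_i+F_i,\\
&R_i=\alpha_i\rho_i,\qquad \alpha_++\alpha_-=1,\\
&u_i|_{x=0}=u_i|_{x=1}=0 .
\end{aligned}
\right.
\end{equation}
Here $\alpha_i$, $\rho_i$, $R_i$ and $u_i$ are the volume fraction, density, partial mass and velocity of phase $i$, and $P$ is the pressure. The viscosities $\mu_\pm>0$ and the gravity $g\ge0$ are arbitrary constants. We take $\iota=1$ for the Navier--Stokes system and $\iota=0$ for the Stokes system. The drag is $F_\pm=\mp k\,(u_+-u_-)$, where $k=k(R_+,R_-)$ is smooth on $(0,\infty)^2$ and
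\begin{equation}\label{drag}
0\le k\le k_0\min(R_+,R_-)
\end{equation}
for a constant $k_0$. The choice $k=0$ is allowed. We close the system in one of two ways.

\medskip\noindent\textbf{Barotropic closure.}
The densities are given functions $\rho_i(P)\ge0$, continuous on $[0,\infty)$ and smooth on $(0,\infty)$. We use the following assumptions, in which $c_0,C_0,\lambda$ are positive constants:
\begin{itemize}
\item[(P1)] $\min(\rho_+(0),\rho_-(0))=0$, and $\rho_\pm'\ge c_0$ on $(0,1]$;
\item[(P2)] $c_0\le P\rho_\pm'(P)/\rho_\pm(P)\le C_0$ and $\rho_\pm(P)\le C_0P$ for $P\ge1$;
\item[(P3)] $|\rho_+(P)/\rho_-(P)-\lambda|\le C_0P^{-1/2}$ for $P\ge1$.
\end{itemize}

\noindent\textbf{Thermal closure.}
The phases are ideal gases with a common temperature $\theta$, and $\iota=1$. Given constants $r_\pm,c_\pm>0$, we impose $P=r_i\rho_i\theta$ and
\begin{equation}\label{temp}
\sum_i c_iR_i(\dt\theta+u_i\dx\theta)+P\,\dx U=\dx\big(\kappa(\theta)\dx\theta\big)+\Phi,
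\qquad \dx\theta|_{x=0,1}=0,
\end{equation}
where
\[
U:=\alpha_+u_++\alpha_-u_-,\qquad \Phi:=\sum_i\mu_i|\dx u_i|^2+k|u_+-u_-|^2 .
\]
The conductivity is smooth on $[0,\infty)$ and satisfies
\begin{equation}\label{kappa}
c_0(1+\theta^q)\le\kappa(\theta)\le C_0(1+\theta^q)\qquad\text{for some }q\ge1 .
\end{equation}
The adiabatic exponents $1+r_\pm/c_\pm$ are unrelated. In this closure we set $\lambda:=r_-/r_+$, so that $\rho_+=\lambda\rho_-$.

\begin{definition}
Initial data are admissible if $R_{\pm,0}\in H^1(I)$ are positive on $[0,1]$, if $u_{\pm,0}\in H^1_0(I)$ when $\iota=1$, and if $\theta_0\in H^1(I)$ is positive on $[0,1]$ in the thermal closure. No initial velocity is prescribed when $\iota=0$.
\end{definition}

Two objects play the main role in the analysis:
\begin{itemize}
\item the effective velocities
\begin{equation}\label{defv}
v_i:=\iota u_i+\mu_i\frac{\dx R_i}{R_i^2};
\end{equation}
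\item the entropy
\begin{equation}\label{defF}
\FF(t):=\frac23\int_I\Big(\sqrt{\frac{\lambda}{\mu_+}}\,R_+|v_+|^{3/2}+\sqrt{\frac1{\mu_-}}\,R_-|v_-|^{3/2}\Big)\dd x .
\end{equation}
\end{itemize}
Strong solutions are specified in Definition~\ref{defsol}. Their partial masses are continuous and positive.

\begin{theorem}[Barotropic flows]\label{thm1}
Let $\iota\in\{0,1\}$ and assume \textup{(P1)} and \textup{(P2)}. For all admissible data, System~\eqref{sys} has a unique maximal strong solution, defined on an interval $[0,T^*)$. Moreover:
\begin{itemize}
\item[(i)] if $T^*<\infty$, then $\int_0^{T^*}\|P(t)\|_{L^\infty}\dd t=\infty$;
\item[(ii)] if \textup{(P3)} holds, then $T^*=\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Heat-conducting flows]\label{thm2}
Assume \eqref{kappa}. For all admissible data, System~\eqref{sys} with the thermal closure has a unique strong solution on $[0,\infty)$.
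\end{theorem}

In particular, the volume fractions of these global solutions stay away from $0$ and $1$ on bounded time intervals. The estimates cannot be uniform in time in general.

\begin{theorem}[Blow-up in infinite time]\label{thm3}
Let $\iota\in\{0,1\}$ and $g>0$, and assume \textup{(P1)--(P3)}. Suppose that the functions $\rho_+$ and $\rho_-$ do not coincide on any open interval. Then every solution given by Theorem~\ref{thm1} satisfies
\[
\limsup_{t\to\infty}\ \sum_i\|\dx R_i(t)\|_{L^s(I)}=\infty\qquad\text{for all }s>1 .
\]
\end{theorem}

\begin{remark}
Assumptions (P1)--(P3) hold in the following cases.
\begin{itemize}
\item An isothermal gas and a liquid with the usual linear law: $\rho_-=P/s_-^2$ and $\rho_+=\rho_*+P/s_+^2$, with $s_\pm>0$ and $\rho_*\ge0$.
\item Two polytropic gases $P=A_\pm\rho_\pm^{\gamma}$, with $A_\pm>0$ and $\gamma\ge1$.
\item The laws $P=A_\pm\rho_\pm^{\gamma_\pm}+\delta\rho_\pm^\Gamma$, with arbitrary $\gamma_\pm\ge1$, any $\delta>0$ and $\Gamma\ge2\max(\gamma_+,\gamma_-)$.
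\end{itemize}
Assumption (P3) imposes no relation between the two laws on any bounded range of pressures.
\end{remark}

\begin{remark}
Two cases are not settled here. Pure power laws with $\gamma_+\neq\gamma_-$ satisfy (P1) and (P2) but not (P3), and for them we obtain only the criterion (i). Theorem~\ref{thm2} does not cover a constant conductivity. The proofs also use that the viscous terms are $\mu_i\dx^2u_i$, with no weight $\alpha_i$.
\end{remark}

\subsection{Survey of previous results}

The large-data theory of the model with two velocities and a common pressure has so far dealt with viscosities proportional to the partial masses. Bresch, Desjardins, Ghidaglia and Grenier \cite{BDGG} constructed global weak solutions in the presence of capillarity. Bresch, Huang and Li \cite{BHL} removed capillarity in one dimension. Chiarello, Donatelli, Parmeshwar and Zatorska \cite{CDPZ} recently did so in three dimensions and proved weak--strong uniqueness. These works use the quadratic Bresch--Desjardins entropy \cite{BD}, whose pressure terms add up to a square for that choice of viscosities. For general viscosity coefficients, global strong solutions are known near equilibrium; see \cite{WYZ}, \cite{WWZ} and the references there.

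The closest earlier work is that of Evje and Wen \cite{EW1} on the one-dimensional gas--liquid Stokes system with constant viscosities. They proved existence and uniqueness of regular solutions up to a finite time, which is large when the viscosities are large. For fixed viscosities they conjectured that smooth solutions might blow up, at least as time tends to infinity. They supported this by a computation showing steep mass gradients and a tendency towards single-phase regions. In \cite{EW2} they obtained global estimates for a different closure, with unequal pressures. Under (P1)--(P3), Theorem~\ref{thm1} rules out blow-up in finite time, and Theorem~\ref{thm3} proves blow-up in infinite time in the presence of gravity. To our knowledge, Theorems~\ref{thm1} and~\ref{thm2} are the first global existence results for \eqref{sys} with arbitrary data and arbitrary constant viscosities.

More is known when the product $\alpha_i\dx P$ is absent. If the phases have one velocity, only the sum of the momentum equations is kept. Global large solutions were then obtained by Li, Sun and Zatorska \cite{LSZ} in one dimension and by Novotn\'y and Pokorn\'y \cite{NP} in three. For one-dimensional homogeneous mixtures with several velocities we refer to Mamontov and Prokudin \cite{MP}.

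Several tools below are classical. The effective velocity goes back to Kanel' \cite{Kanel}, and Haspot \cite{Haspot} used non-quadratic estimates of it for a single fluid. Lemma~\ref{lemB} is the usual one-dimensional pressure estimate, as in \cite{CP}, with the sign of the convective term familiar from Bony's functional \cite{Bony}. The treatment of a temperature-dependent conductivity in Section~\ref{seccont} follows the approach of \cite{Kawohl}. The new ingredients are the entropy \eqref{defF} and the control of the pressure by its dissipation.

\subsection{Strategy of the proof}

Each $v_i$ is transported by $u_i$ and forced by $-\dx P/\rho_i$. Set
\begin{equation}\label{defa}
a_i:=\frac{\alpha_iR_iv_i}{\mu_i}=\frac{\alpha_i^2\rho_iv_i}{\mu_i}.
\end{equation}
Up to lower order terms, $\dx P$ is a positive multiple of $a_++a_-$. In the time derivative of $\int R_i|v_i|^p$, the pressure gradient is multiplied by
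\[
\alpha_i|v_i|^{p-2}v_i=\alpha_i^{3-2p}\Big(\frac{\mu_i}{\rho_i}\Big)^{p-1}|a_i|^{p-2}a_i .
\]
For the classical choice $p=2$, the two phases carry the different weights $1/\alpha_\pm$, and the resulting quadratic form is indefinite. The volume fractions disappear exactly when $p=3/2$. If also $\rho_+=\lambda\rho_-$, we are left with
\[
(a_++a_-)\big(\phi(a_+)+\phi(a_-)\big)\ge0,\qquad \phi(a):=|a|^{1/2}\operatorname{sgn}a .
\]
The argument built on this sign has three steps.

\textit{Step 1: Entropy inequality.} We estimate the errors due to inertia, to the temperature gradient and to the defect in (P3). All of them can be handled by Gronwall's lemma, except one of size $\|P\|_{L^\infty}$.

\textit{Step 2: Control of the pressure.} The dissipation of $\FF$ degenerates where the mass gradients are large. We interpolate it with $\FF$ itself and with a space-time estimate of $(R_++R_-)P$. This absorbs the remaining error and bounds $P$ in $L^1(0,T;L^\infty)$.

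\textit{Step 3: Continuation.} The pressure bound controls the total variation of $\ln R_\pm$. Upper and lower bounds on the partial masses follow, and then the $H^1$ estimates.

\medskip
Section~\ref{secprel} collects the properties of the closures and the basic estimates. Section~\ref{secent} proves the two inequalities of Steps 1 and 2. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{secglob}, and Theorem~\ref{thm3} in Section~\ref{secinf}. Local existence is treated in Appendix~\ref{app}.

\section{Preliminaries and mathematical setting}\label{secprel}

Integrals without a domain are over $I$, and $\|\cdot\|$ is the norm of $L^2(I)$. We write $R=(R_+,R_-)$, and similarly $u$ and $v$. We set
\[
\varrho:=R_++R_-,\qquad M:=\int\varrho,\qquad \Lambda(t):=\|P(t)\|_{L^\infty},\qquad B(t):=\int\varrho P .
\]
The masses $\int R_i$, and hence $M$, are constant in time. The letters $c,C$ denote positive constants depending on the parameters and the data. Constants $C_T$ may also depend on a finite time $T$. The notation $X\simeq Y$ means $cY\le X\le CY$. Terms containing $\theta$ are to be omitted in the barotropic closure.

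\subsection{The two closures}

In the barotropic closure, $P$ is determined by
\begin{equation}\label{closure}
\frac{R_+}{\rho_+(P)}+\frac{R_-}{\rho_-(P)}=1 .
\end{equation}
By (P2), $\rho_i(P)\to\infty$ as $P\to\infty$. Together with (P1), this shows that for $R\in(0,\infty)^2$ the left-hand side decreases from $+\infty$ to $0$, with negative derivative. Hence $P>0$ and $\alpha_\pm\in(0,1)$ are smooth functions of $R$. Differentiating \eqref{closure} gives
\[
\dx P=K\sum_i\alpha_i\dx\ln R_i,\qquad \frac1K:=\sum_i\alpha_i\frac{\rho_i'(P)}{\rho_i(P)} .
\]
On $\{P<1\}$, (P1) yields $R_i\le C$, $K\le C$ and $K\alpha_i\le\rho_i/\rho_i'\le C\rho_i$. Thus $(K\alpha_i)^2\le C\alpha_i\rho_i$, and
\begin{equation}\label{low}
R_i\le C,\qquad K\alpha_i\le CR_i^{1/2}\qquad\text{on }\{P<1\}.
\end{equation}

In the thermal closure, put $n:=r_+R_++r_-R_-$. Then
\[
P=n\theta,\qquad \rho_i=\frac n{r_i},\qquad \alpha_i=\frac{r_iR_i}{n},\qquad \dt n+\dx(nU)=0 .
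\]
With $K:=P$, we have $\dx P=K\big(\sum_i\alpha_i\dx\ln R_i+\dx\ln\theta\big)$.

In both closures $K\le C(1+P)$. By \eqref{defv} and \eqref{defa},
\begin{equation}\label{defy}
\dx P=Ky,\qquad y:=a_++a_--b,\qquad b:=\iota\sum_i\frac{\alpha_iR_iu_i}{\mu_i}-\frac{\dx\theta}{\theta}.
\end{equation}

Finally, let $\Omega(t):=\{x:\ P(t,x)\ge1\}$ in the barotropic closure and $\Omega(t):=I$ in the thermal closure. Set $\eta:=\sqrt{\lambda\rho_-/\rho_+}-1$. Under (P2) and (P3), or in the thermal closure, where $\eta=0$, we have
\begin{equation}\label{high}
K\simeq P,\qquad \rho_+\simeq\rho_-\simeq\varrho,\qquad |\eta|+P\eta^2\le C\qquad\text{on }\Omega(t).
\end{equation}

\subsection{Definition of a strong solution}

Let $X_T:=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$.

\begin{definition}\label{defsol}
A strong solution on $[0,T]$ satisfies the equations almost everywhere, together with the initial and boundary conditions, and has the following regularity:
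\begin{itemize}
\item $R_\pm\in C([0,T];H^1)$, with $R_\pm>0$ on $[0,T]\times[0,1]$;
\item $u_\pm\in X_T$ if $\iota=1$, and $u_\pm\in C([0,T];H^2)$ if $\iota=0$;
\item in the thermal closure, $\theta\in X_T$, with $\theta>0$ on $[0,T]\times[0,1]$.
\end{itemize}
A strong solution on $[0,T^*)$ is one on $[0,T]$ for every $T<T^*$.
\end{definition}

\begin{proposition}\label{proploc}
Assume \textup{(P1)} and \textup{(P2)}, or \eqref{kappa}. Admissible data generate a unique maximal strong solution on an interval $[0,T^*)$. If $T^*<\infty$, then
\[
\mathcal N(t):=\sum_i\Big(\|R_i\|_{H^1}+\|R_i^{-1}\|_{L^\infty}+\iota\|u_i\|_{H^1}\Big)+\|\theta\|_{H^1}+\|\theta^{-1}\|_{L^\infty}
\]
is unbounded on $[0,T^*)$.
\end{proposition}

The proof is given in Appendix~\ref{app}. From now on we work with this maximal solution.

\subsection{Energy and physical entropy}

Define
\[
V(t):=\int\Phi\quad\text{(barotropic closure)},\qquad
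V(t):=\int\Big(\frac{\Phi}{\theta}+\frac{\kappa|\dx\theta|^2}{\theta^2}\Big)\quad\text{(thermal closure)}.
\]

\begin{lemma}\label{lemE}
On $[0,T^*)$ we have
\begin{equation}\label{energy}
\iota\sum_i\int R_iu_i^2\le C,\qquad \int_0^{T^*}V\dd t\le C,\qquad \int k|u_+-u_-|^2\le C(1+V).
\end{equation}
In the thermal closure, we also have
\begin{equation}\label{energyth}
\int P\le C,\qquad \int\frac{|\dx\theta|^2}{\theta}\le CV .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the momentum equations by $u_i$ gives
\begin{equation}\label{kin}
\ddt\int\sum_iR_i\Big(\frac{\iota}{2}u_i^2+gx\Big)+\int\Phi=\int P\,\dx U .
\end{equation}

In the barotropic closure, let $h_i(s):=\int_1^s\dd\tau/\rho_i(\tau)$ and $e(R):=\sum_iR_ih_i(P)-P$. By \eqref{closure}, the concave function $s\mapsto\sum_iR_ih_i(s)-s$ is maximal at $s=P$. Hence $e\ge-1$ and $\partial e/\partial R_i=h_i(P)$. It follows that
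\[
\ddt\int e=\sum_i\int R_iu_i\,\dx h_i(P)=-\int P\,\dx U .
\]
Adding this to \eqref{kin} proves \eqref{energy}.

In the thermal closure, \eqref{kin} and \eqref{temp} show that $\int\sum_iR_i(u_i^2/2+c_i\theta+gx)$ is constant. This bounds the kinetic energy and $\int P$. By \eqref{drag}, it also bounds $\int k|u_+-u_-|^2$. Next, divide \eqref{temp} by $\theta$ and use $\ddt\int n\ln n=-\int n\,\dx U$. We get
\[
\ddt\int\Big(\sum_ic_iR_i\ln\theta-n\ln n\Big)=V .
\]
The integrand is at most $1+\sum_ic_iR_i\theta$, so $\int_0^{T^*}V\le C$. The last bound in \eqref{energyth} holds because $\kappa(\theta)\ge c_0\theta$.
\end{proof}

\subsection{Integrability of the pressure}

\begin{lemma}\label{lemB}
There is a constant $P_*\ge1$ such that $\min_xP(t,x)\le P_*$ for all $t<T^*$. For every finite $T\le T^*$, we have $\int_0^TB\dd t\le C_T$.
\end{lemma}

\begin{proof}
In the barotropic closure $\varrho\ge\min_i\rho_i(P)$, so there is $P_*\ge1$ with $\varrho\ge4M$ on $\{P\ge P_*\}$. Since $\varrho=M$ at some point, the first claim follows. In the thermal closure it follows from \eqref{energyth}. In both cases we also obtain
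\begin{equation}\label{intP}
M\int P\le\tfrac14B+C .
\end{equation}

Set $m:=\sum_iR_iu_i$, $Q:=\sum_iR_iu_i^2$, $\sigma:=\sum_i\mu_i\dx u_i$ and $\psi(t,x):=\int_0^x\varrho-Mx$. Then $|\psi|\le M$ and $\dt\psi=-m$, and $\psi$ vanishes at $x=0,1$. We add the two momentum equations and test with $\psi$. Since $\int\sigma=0$,
\[
B+\iota\int(\varrho Q-m^2)=\iota\ddt\int m\psi+\iota M\int Q+M\int P+\int\sigma\varrho+g\int\varrho\psi .
\]
By the Cauchy--Schwarz inequality, $\varrho Q\ge m^2$.

In the barotropic closure $\varrho\le C(1+P)$, so $\int\varrho^2\le C(1+B)$, while $\int\sigma^2\le CV$. In the thermal closure $\int\varrho^2\theta\le CB$ and $\int\sigma^2/\theta\le CV$. In either case,
\[
\int\sigma\varrho\le CV^{1/2}(1+B)^{1/2}\le\tfrac14B+C(1+V).
\]
With \eqref{intP} and \eqref{energy}, this gives $\frac12B\le\iota\ddt\int m\psi+C(1+V)$. Since $\iota|\int m\psi|\le C$ by \eqref{energy}, integration in time ends the proof.
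\end{proof}

\section{Inequalities for the entropy}\label{secent}

\subsection{The effective velocities}

The mass equation implies $\dt(\dx\ln R_i)+\dx(u_i\dx\ln R_i)=-\dx^2u_i$ in distributions. We multiply this by $\mu_i$ and add the momentum equation. Since $R_iv_i=\iota R_iu_i+\mu_i\dx\ln R_i$, we find
\begin{equation}\label{eqv}
\dt(R_iv_i)+\dx(R_iv_iu_i)=G_i:=-\alpha_i\dx P-gR_i+F_i .
\end{equation}
For $T<T^*$ we have $R_iv_i\in C([0,T];L^2)$, $G_i\in L^2((0,T)\times I)$ and $u_i\in L^2(0,T;W^{1,\infty})$, and $u_i$ vanishes on the boundary. Thus \eqref{eqv} is solved along the bi-Lipschitz flow $X_i(t,\xi)$ of $u_i$. As $R_i(t,X_i)\,\partial_\xi X_i=R_{i,0}$, we get $\dt[v_i(t,X_i)]=(G_i/R_i)(t,X_i)$ for almost every $\xi$. Consequently,
\begin{equation}\label{chain}
\ddt\,\frac1p\int R_i|v_i|^p=\int G_i\,|v_i|^{p-1}\operatorname{sgn}v_i,\qquad 1\le p\le2,
\end{equation}
and the integral on the left is absolutely continuous in time.

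\subsection{Entropy dissipation}

In the rest of Section~\ref{secent} we assume (P1)--(P3), or the thermal closure with \eqref{kappa}. We put $A:=|a_+|+|a_-|$ and
\[
\DD(t):=\int_{\Omega(t)}\frac{P}{\sqrt\varrho}\,\frac{y^2}{\sqrt{A+|y|}}\dd x ,
\]
where the last quotient is zero if $y=0$.

\begin{proposition}\label{propF}
For almost every $t<T^*$,
\[
\ddt\FF+c\,\DD\le C\Lambda+C(1+V+B)(1+\FF).
\]
\end{proposition}

The proof uses the following elementary inequality, which we establish first.

\begin{lemma}\label{lemalg}
Let $a_+,a_-,b\in\mathbb R$, $A=|a_+|+|a_-|$ and $y=a_++a_--b$. Then
\[
y\,\big(\phi(a_+)+\phi(a_-)\big)\ge\frac13\,\frac{y^2}{\sqrt{A+|y|}}-6|b|^{3/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemalg}]
Let $s=a_++a_-$ and $S=\phi(a_+)+\phi(a_-)$. These two numbers have the same sign. If $a_+a_-\ge0$, then $|s|=A$ and $\sqrt A\le|S|\le\sqrt{2A}$. If $a_+a_-<0$, then $|S|=|s|/(|a_+|^{1/2}+|a_-|^{1/2})$. In both cases,
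\[
|s|\le\sqrt{2A}\,|S|,\qquad |S|\le\sqrt{2|s|}.
\]
We may assume $y\ne0$. If $|y|\ge2|b|$, then $s=y+b$ has the sign of $y$ and $|s|\ge|y|/2$. Hence $A>0$ and $yS\ge y^2/(2\sqrt{2A})$, which is enough. If $|y|<2|b|$, then $|s|\le3|b|$, and
\[
|yS|+\frac13\,\frac{y^2}{\sqrt{A+|y|}}\le\Big(2\sqrt6+\frac{2^{3/2}}3\Big)|b|^{3/2}\le6|b|^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propF}]
Let $f:=\sum_iR_i|v_i|^{3/2}$ and $\tilde f:=\iota\sum_iR_i|u_i|^{3/2}$. Then $\int f\simeq\FF$, and $\int\tilde f\le C$ by \eqref{energy}. Since $\alpha_i\le1$ and $R_i\le\varrho$,
\begin{equation}\label{Ab}
\frac{A^{3/2}}{\sqrt\varrho}\le Cf,\qquad
\frac{|b|^{3/2}}{\sqrt\varrho}\le C\tilde f+\frac{C}{\sqrt\varrho}\Big|\frac{\dx\theta}{\theta}\Big|^{3/2}.
\end{equation}

By \eqref{defa}, $\phi(a_i)=\alpha_i\sqrt{\rho_i/\mu_i}\,\phi(v_i)$. Therefore \eqref{chain} with $p=3/2$ and \eqref{defy} give
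\begin{equation}\label{identity}
\ddt\FF+\int J=\mathcal R,\qquad
J:=\frac{K}{\sqrt{\rho_-}}\;y\,\big(\phi(a_+)+\phi(a_-)+\eta\,\phi(a_+)\big),
\end{equation}
where $\mathcal R$ collects gravity and drag. By \eqref{drag} and \eqref{energy},
\begin{align*}
|\mathcal R|&\le C\sum_i\int\big(R_i+k|u_+-u_-|\big)|v_i|^{1/2}\\
&\le C(1+V)^{1/2}\Big(\sum_i\int R_i|v_i|\Big)^{1/2}\le C(1+V)(1+\FF).
\end{align*}
We now bound $J$ from below.

\emph{On $\Omega(t)$.} Let $\delta>0$. Young's inequality bounds $|y|\,|\eta|\,A^{1/2}$ by $\delta y^2A^{-1/2}+C_\delta\eta^2A^{3/2}$ when $0<|y|\le A$, and by $\delta|y|^{3/2}+C_\delta|\eta|^3A^{3/2}$ when $|y|>A$. As $\eta$ is bounded, a small $\delta$ gives
\[
|y\,\eta\,\phi(a_+)|\le\frac16\,\frac{y^2}{\sqrt{A+|y|}}+C\eta^2A^{3/2}.
\]
Combining this with Lemma~\ref{lemalg}, \eqref{high} and \eqref{Ab}, we obtain
\[
J\ge c\,\frac{P}{\sqrt\varrho}\,\frac{y^2}{\sqrt{A+|y|}}-Cf-CP\tilde f-C\frac{P}{\sqrt\varrho}\Big|\frac{\dx\theta}{\theta}\Big|^{3/2}.
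\]
We have $\int P\tilde f\le C\Lambda$. The last term occurs only in the thermal closure, where $P\simeq\varrho\theta$. By H\"older's inequality and \eqref{energyth}, its integral is at most
\[
C\int(\varrho^2\theta)^{1/4}\Big(\frac{|\dx\theta|^2}{\theta}\Big)^{3/4}\le CB^{1/4}V^{3/4}\le C(B+V).
\]

\emph{Outside $\Omega(t)$.} Here the closure is barotropic and $P<1$. We write $J$ in terms of the $v_i$ and use \eqref{low}:
\begin{align*}
|J|&\le C\sum_{i,j}K\alpha_i|v_i|^{1/2}\,R_j\big(|v_j|+\iota|u_j|\big)\\
&\le C\sum_{i,j}R_i^{1/3}|v_i|^{1/2}\,R_j^{2/3}\big(|v_j|+\iota|u_j|\big)\le C(f+\tilde f).
\end{align*}
Inserting these bounds into \eqref{identity} proves the proposition.
\end{proof}

\subsection{Control of the pressure by the dissipation}

\begin{proposition}\label{propP}
For every $\delta>0$ there is $C_\delta$ such that, for all $t<T^*$,
\[
\Lambda\le C+\delta\DD+C_\delta B\,\big(1+\FF^{1/2}\big).
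\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemB}, the function $\max(P,1)$ is at most $P_*$ at some point. Hence \eqref{defy} and \eqref{high} give
\[
\Lambda\le P_*+\int_{\{P\ge1\}}|\dx P|\le P_*+C\int_{\Omega(t)}P|y| .
\]
Where $0<|y|\le A$, we write
\[
P|y|=P^{1/6}\Big(\frac{P}{\sqrt\varrho}\,\frac{y^2}{\sqrt A}\Big)^{1/2}\Big(\frac{A^{3/2}}{\sqrt\varrho}\Big)^{1/6}(\varrho P)^{1/3}.
\]
Where $|y|>A$, we write
\[
P|y|=\Big(\frac{P}{\sqrt\varrho}\,|y|^{3/2}\Big)^{2/3}(\varrho P)^{1/3}.
\]
H\"older's inequality and \eqref{Ab} then yield
\[
\Lambda\le P_*+C\Lambda^{1/6}\DD^{1/2}\big(\FF^{1/2}B\big)^{1/3}+C\DD^{2/3}B^{1/3}.
\]
We conclude by Young's inequality, with exponents $(6,2,3)$ in the second term and $(3/2,3)$ in the third.
\end{proof}

\section{Uniform estimates and global existence}\label{secglob}

\subsection{Bound for the entropy and the pressure}

Assume (P1)--(P3), or the thermal closure with \eqref{kappa}. Let $T\le T^*$ be finite. We insert Proposition~\ref{propP}, with $\delta$ small, into Proposition~\ref{propF}:
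\[
\ddt\FF+\frac c2\,\DD\le C(1+V+B)(1+\FF).
\]
By Lemmas~\ref{lemE} and~\ref{lemB}, the factor $1+V+B$ is integrable on $(0,T)$. Gronwall's lemma gives $\sup_{t<T}\FF+\int_0^T\DD\le C_T$. A second use of Proposition~\ref{propP} shows that
\begin{equation}\label{L1}
\int_0^T\Lambda\dd t\le C_T .
\end{equation}

\subsection{Continuation of the solution}\label{seccont}

The next result does not use (P3).

\begin{proposition}\label{propcont}
Assume \textup{(P1)} and \textup{(P2)}, or \eqref{kappa}. Let $T\le T^*$ be finite and suppose that $\int_0^T\Lambda\dd t<\infty$. Then $\mathcal N$ is bounded on $[0,T)$.
\end{proposition}

\begin{proof}
In this proof $C$ may also depend on $T$ and on $\int_0^T\Lambda$.

\emph{Pointwise bounds for the partial masses.} By \eqref{defy},
\begin{equation}\label{Px}
|\dx P|\le C(1+\Lambda)\sum_iR_i\big(|v_i|+\iota|u_i|\big)+n|\dx\theta| .
\end{equation}
In the thermal closure, \eqref{energyth} gives
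\[
\int n|\dx\theta|\le\Big(\int nP\Big)^{1/2}\Big(\int\frac{|\dx\theta|^2}{\theta}\Big)^{1/2}\le C(\Lambda+V).
\]
We use \eqref{chain} with $p=1$, together with \eqref{drag} and \eqref{energy}, to get
\[
\ddt\sum_i\int R_i|v_i|\le C(1+\Lambda+V)\Big(1+\sum_i\int R_i|v_i|\Big).
\]
By Gronwall's lemma,
\[
\mu_i\int|\dx\ln R_i|\le\int R_i\big(|v_i|+\iota|u_i|\big)\le C .
\]
At each time, $R_i$ takes the value $\int R_{i,0}$ somewhere. Therefore
\begin{equation}\label{bounds}
C^{-1}\le R_\pm\le C\qquad\text{on }[0,T)\times[0,1].
\end{equation}
In the thermal closure, it follows that $\|\theta\|_{L^\infty}\le C\Lambda$ and $\int\theta\le C$.

\emph{Gradients of the partial masses.} In the thermal closure we now have $\int|\dx\theta||v|\le C(V+\Lambda\|v\|^2)$. Thus, in both closures, \eqref{chain} with $p=2$, \eqref{Px} and \eqref{bounds} give
\[
\ddt\sum_i\int R_iv_i^2\le C(1+\Lambda+V)\Big(1+\sum_i\int R_iv_i^2\Big).
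\]
Hence $\|v\|\le C$ and $\|R\|_{H^1}\le C$. This ends the proof when $\iota=0$.

\emph{Velocities.} Let $\iota=1$. Since $\|\theta\|_{L^\infty}\le C+\|\dx\theta\|$, we have $\|\dx P\|\le C(1+\|\dx\theta\|)$. We multiply the momentum equations by $-\dx^2u_i/R_i$ and use $\|u\|_{L^\infty}\le\|\dx u\|$. This yields
\begin{equation}\label{uH1}
\ddt\|\dx u\|^2+c\|\dx^2u\|^2\le C\big(1+\|\dx u\|^4+\|\dx\theta\|^2\big).
\end{equation}
In the barotropic closure, $\|\dx u\|^2\le CV$ is integrable in time, and Gronwall's lemma ends the proof.

We continue with the thermal closure, and set $\mathsf c:=\sum_ic_iR_i$. The bound on $\|R\|_{H^1}$ gives $\|\dx U\|\le C\|\dx u\|$. Also $\|P\|^2\le\Lambda\int P\le C\Lambda$. Hence \eqref{kin} shows that $\int_0^T\|\dx u\|^2\le C$. Testing \eqref{temp} with $\theta$, we get
\[
\frac12\ddt\int\mathsf c\,\theta^2+c_0\|\dx\theta\|^2\le C\Lambda\big(\|\theta\|^2+\|\dx u\|^2\big).
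\]
We add a large multiple of this inequality to \eqref{uH1}, so as to absorb $\|\dx\theta\|^2$. Gronwall's lemma, with the integrable factor $1+\Lambda+\|\dx u\|^2$, then gives
\begin{equation}\label{ubound}
\sup_{t<T}\|u\|_{H^1}+\int_0^T\|\dx^2u\|^2\dd t\le C .
\end{equation}
In particular $\|\dx U\|\le C$ and $\int_0^T\|\Phi\|^2\le C$.

\emph{Gradient of the temperature.} The function $\Theta:=\int_0^\theta\kappa(s)\dd s$ satisfies the Neumann condition and
\begin{equation}\label{eqTheta}
\frac{\mathsf c}{\kappa(\theta)}\dt\Theta-\dx^2\Theta=H:=\Phi-P\,\dx U-\sum_ic_iR_iu_i\,\dx\theta .
\end{equation}
By \eqref{kappa}, $\kappa(\theta)(1+\theta^2)\le C(1+\Theta^2)$. Since $\theta\le C$ at some point, $\|\Theta\|_{L^\infty}\le C+\|\dx\Theta\|$. Testing \eqref{eqTheta} with $\dt\Theta$ and using \eqref{ubound}, we find
\[
\ddt\|\dx\Theta\|^2\le C\int\kappa(\theta)H^2\le C\big(1+\|\Phi\|^2\big)\big(1+\|\dx\Theta\|^2\big).
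\]
Thus $\Theta$, and hence $\theta$, is bounded in $H^1$.

\emph{Lower bound for the temperature.} Let $\zeta:=1/\theta$. We test \eqref{temp} with $-2\theta^{-3}$ and drop the term containing $\Phi$, which is nonpositive:
\[
\ddt\int\mathsf c\,\zeta^2+6c_0\|\dx\zeta\|^2\le2\int n\zeta^2\dx U\le C\|\zeta\|_{L^\infty}\|\zeta\|\le c_0\|\dx\zeta\|^2+C\|\zeta\|^2 .
\]
So $\|\zeta\|\le C$. Hence $\zeta\le C$ at some point, and $\int|\dx\ln\theta|\le\|\zeta\|\,\|\dx\theta\|\le C$. It follows that $\zeta\le C$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Proposition~\ref{proploc} gives the unique maximal solution. If $T^*<\infty$, Propositions~\ref{proploc} and~\ref{propcont} force $\int_0^{T^*}\Lambda=\infty$. This proves Theorem~\ref{thm1}(i). Under (P3), or in the thermal closure, it contradicts \eqref{L1} with $T=T^*$. Hence $T^*=\infty$ in these cases.
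\end{proof}

\section{Blow-up in infinite time}\label{secinf}

We prove Theorem~\ref{thm3} by showing that a solution with bounded gradients would approach a continuous state of rest, and that no such state exists.

First, the pressure extends to $[0,\infty)^2$ by
\[
\mathsf P(R):=\inf\Big\{\pi>0:\ \sum_iR_i/\rho_i(\pi)\le1\Big\}.
\]
The sum is less than $1$ for $\pi>\mathsf P(R)$ and greater than $1$ for $0<\pi<\mathsf P(R)$. Both inequalities persist under small changes of $R$. So $\mathsf P$ is continuous, and $\mathsf P(0,0)=0$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $\|\dx R(t)\|_{L^s}$ stays bounded for large $t$, for some $s>1$. Since the masses are fixed, $R(t)$ then lies in a compact subset of $C([0,1])^2$ for large $t$. For $j\in\mathbb N$ and $t\in[0,1]$, set $R^j(t):=R(j+t)$, and define $u^j$, $P^j$ and $\alpha_i^j$ in the same way. By \eqref{energy}, $u^j\to0$ in $L^2(0,1;H^1_0)$.

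Along a subsequence, $R^j(0)$ converges uniformly to a continuous function $\bar R(x)$. The mass equations give $\sup_t\|R^j(t)-R^j(0)\|_{H^{-1}}\to0$. By compactness, $R^j\to\bar R$ uniformly on $[0,1]^2$. Hence $P^j\to\bar P:=\mathsf P(\bar R)$ uniformly. In the momentum equations, the inertial, viscous and drag terms tend to zero in distributions. Their sum therefore gives
\begin{equation}\label{hydro}
\bar P'=-g(\bar R_++\bar R_-)\qquad\text{on }I .
\end{equation}

Suppose that $\bar R_+\bar R_->0$ on some nontrivial compact interval $I'\subset I$. On $[0,1]\times I'$, the functions $\alpha_i^j$ converge uniformly to $\bar R_i/\rho_i(\bar P)>0$. Moreover $\dx P^j$ is bounded in $L^\infty(0,1;L^s(I'))$, so it converges weakly to $\bar P'$. We can thus pass to the limit in each momentum equation separately, and obtain
\[
\bar P'=-g\rho_+(\bar P)=-g\rho_-(\bar P)\qquad\text{on }I' .
\]
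Then $\bar P$ is strictly decreasing on $I'$, and $\rho_+=\rho_-$ on the interval $\bar P(I')$. This is excluded by assumption. Hence $\bar R_+\bar R_-\equiv0$.

The relatively open sets $\{\bar R_+>0\}$ and $\{\bar R_->0\}$ are therefore disjoint. Both are nonempty, by conservation of mass. Take one point in each. By connectedness, there is a point $x_0$ strictly between them at which $\bar R_+=\bar R_-=0$. There is mass to the right of $x_0$, so \eqref{hydro} gives
\[
0=\bar P(x_0)=\bar P(1)+g\int_{x_0}^1(\bar R_++\bar R_-)\dd x>0,
\]
which is a contradiction.
\end{proof}

\begin{remark}
The assumption $g>0$ cannot be removed. If $\iota=0$, $g=0$, $k=0$ and $\rho_+=\lambda\rho_-$, then $b=\eta=\mathcal R=0$ in \eqref{identity}. Hence $J\ge0$ and $\FF$ is nonincreasing. Since $\int|\dx\ln R_i|\le C\FF^{2/3}$, the partial masses then stay bounded above and below, and bounded in $W^{1,3/2}(I)$, uniformly in time.
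\end{remark}

\appendix

\section{Local existence}\label{app}

We prove Proposition~\ref{proploc} by a standard fixed point argument. It suffices to construct a unique solution on an interval $[0,T]$, $T\le1$, whose length depends only on an upper bound for $\mathcal N(0)$. In this appendix, $C$ depends on that bound, and $C_L$ depends in addition on a radius $L$.

\emph{The mass equations.} Let $\tilde u\in L^2(0,T;H^2\cap H^1_0)$ and $\ell:=\int_0^T\|\dx^2\tilde u\|\dd t$. The method of characteristics gives a unique solution $R\in C([0,T];H^1)$ of $\dt R_i+\dx(R_i\tilde u_i)=0$ with initial value $R_0$. It satisfies
\[
e^{-\ell}\min R_{i,0}\le R_i\le e^{\ell}\max R_{i,0},\qquad
\|\dx\ln R_i\|\le e^{\ell/2}\big(\|\dx\ln R_{i,0}\|+\ell\big).
\]
For two velocity fields with $\ell\le1$, we denote differences by $\delta$. An $L^2$ estimate gives
\begin{equation}\label{dR}
\sup_{t\le T}\|\delta R\|\le C\int_0^T\|\dx\delta\tilde u\|\dd t .
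\end{equation}

\emph{The case $\iota=0$.} Take $\tilde u$ in the ball of radius $L$ of $L^\infty(0,T;H^2\cap H^1_0)$, with $LT\le1$. Define $R$ as above. The momentum equations form a coercive linear elliptic system for $u$, whose solution belongs to $C([0,T];H^2)$ and satisfies $\|u\|_{H^2}\le C$. We take $L$ equal to this constant. Writing
\begin{equation}\label{parts}
\alpha_i\,\dx\delta P=\dx(\alpha_i\delta P)-\dx\alpha_i\,\delta P,
\end{equation}
we obtain $\|\delta u\|_{H^1}\le C\|\delta R\|$. By \eqref{dR}, the map $\tilde u\mapsto u$ is a contraction for the norm of $L^\infty(0,T;H^1)$ when $T$ is small.

\emph{The case $\iota=1$.} Let $z=(u_+,u_-)$, or $z=(u_+,u_-,\Theta)$ in the thermal closure. The momentum equations, divided by $\mu_i$, and \eqref{eqTheta} take the form
\[
\mathsf A(R,z)\,\dt z-\dx^2z=\mathsf G(R,z),
\]
with $\mathsf A$ diagonal and positive. Let $\tilde z$ satisfy the initial and boundary conditions and $\|\tilde z\|_{X_T}\le L$. Define $R$ from $\tilde u$, and let $z$ solve the linear problem with coefficient $\mathsf A(R,\tilde z)$ and source $\mathsf G(R,\tilde z)$.

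We have $\ell\le L\sqrt T$ and $\|\tilde z(t)-z_0\|_{L^\infty}\le CLT^{1/4}$. So, for $T$ small in terms of $L$, the functions $R_\pm$ and $\tilde\Theta$ stay in a compact subset of $(0,\infty)$ independent of $L$. The source is bounded by $C_L$ in $L^4(0,T;L^2)$. Indeed, all its terms are bounded in $L^\infty(0,T;L^2)$ except the viscous heating, and $\||\dx\tilde u|^2\|\le C\|\dx\tilde u\|^{3/2}\|\dx^2\tilde u\|^{1/2}$. Testing with $\dt z$ gives $\|z\|_{X_T}\le C+C_LT^{1/4}$. The ball is thus mapped into itself if we choose $L$ large and then $T$ small.

For the contraction we use the norm $[z]:=\|z\|_{L^\infty L^2}+\|\dx z\|_{L^2L^2}$, which satisfies $\|z\|_{L^2L^\infty}\le CT^{1/4}[z]$. We apply \eqref{dR}, \eqref{parts} and the identity $P\,\dx\delta U=\dx(P\delta U)-\dx P\,\delta U$. The difference of two solutions then obeys
\[
\mathsf A\,\dt\delta z-\dx^2\delta z=\mathsf G_1+\dx\mathsf G_2,\qquad
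\|\mathsf G_1\|_{L^2L^1}+\|\mathsf G_2\|_{L^\infty L^2}\le C_L[\delta\tilde z].
\]
Here $\mathsf G_1$ includes the term $-\delta\mathsf A\,\dt z$, and the temperature component of $\mathsf G_2$ vanishes at $x=0,1$. Since $\|\dt\mathsf A\|_{L^2L^2}\le C_L$, testing with $\delta z$ yields
\[
[\delta z]^2\le C_LT^{1/4}\,[\delta z]\,\big([\delta z]+[\delta\tilde z]\big).
\]
Hence $\tilde z\mapsto z$ is a contraction for small $T$.

In both cases the ball is complete for the weaker norm, by weak compactness. The fixed point is a strong solution. Conversely, any strong solution is a fixed point in some such ball on a short time interval, which gives uniqueness. \qed

\end{document}
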